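# Lambda Calculus and Continuous Sampling: Equivalence is Undecidable without Recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the simply typed call-by-value λ-calculus with an operator that samples a real number uniformly at random. There is no recursion, and every program terminates. We prove that contextual equivalence is nevertheless undecidable. When samples can only be compared for equality, the calculus is the ν-calculus of Pitts and Stark, and undecidability holds at a single second-order type. Since first order is decidable, this settles a question that goes back to 1993. We then prove undecidability, at fourth order, in the presence of fair probabilistic choice and of real arithmetic.

## I. Introduction

Probabilistic programming languages describe stochastic models as programs, and the functional ones, such as Church [7], are built on the λ-calculus. A transformation of such a program is legitimate if it preserves the distribution of results in every context. One would like a calculus in which these equivalences can be derived.

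Faggian and Ronchi della Rocca [6] laid the rewriting foundations for fair binary choice. Their call-by-value calculus is confluent because it keeps two operations apart: copying a sampled value, and copying a function that samples. In the simply typed λ-calculus, confluence and termination together decide equality. Can further rules likewise give a decision procedure, or at least a complete axiomatization, for the equivalence of *terminating* probabilistic programs?

We show that this is impossible once programs can sample from a continuous distribution. The reason is that a continuous sample cannot be guessed.

**Example 1 (Privacy [15]).**

1. The terms λx.sample and (let n = sample in λx.n) are not equivalent. A context can call the function twice and compare the results.
2. The terms (let n = sample in λx.(x = n)) and λx.false are equivalent. The number n never leaves the function, so a context supplies it with probability 0.

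At higher types, samples are handed to some functions and withheld from others. We prove that no algorithm can determine which samples a context is able to obtain.

*Content and Contributions.* In Section IV we define three calculi, all with sampling and an equality test. In each, contextual equivalence of closed simply typed terms is Π⁰₁-hard at one fixed type.

| Calculus | Further primitives | Order of the type | Result |
|---|---|---|---|
| Λ⁼ (the ν-calculus) | none | 2 | Theorem 9 |
| Λ^⊕ | fair choice, any Borel tests | 4 | Theorem 14 |
| Λ^ℝ | also +, −, × and any Borel operations | 4 | Theorem 16 |

The results do not depend on whether contexts may use recursion, or even on whether they are typed. Hence none of these calculi has a sound, complete and recursively enumerable equational theory (Corollary 17). Sections II and III give motivation and background.

*Related Work.* Pitts and Stark [15] introduced the ν-calculus and proved that its observational equivalence is decidable at first-order types. Refined logical relations [17], games [1] and bisimulations [3] have since been used to prove equivalences at higher types. To our knowledge, decidability has remained open from second order on. The closest result is due to Hirschkoff, Jaber and Prebet [8], who obtain decidability when contexts are given higher-order references and control. Sabok, Staton, Stein and Wolman [16] developed the reading of fresh names as continuous samples, and proved that quasi-Borel spaces are fully abstract for the ν-calculus at first order.

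Neighbouring undecidability results concern languages with divergence or recursion: finitary PCF [12], probabilistic recursion schemes [10], and deterministic recursion schemes [19]. Our programs have neither, and nor do the contexts that separate them.

Several ingredients have known antecedents.

- Lemmas 5 and 6 are forms of reasoning principles from [15], [17].
- Checking a linked structure locally along a path is familiar from transitive-closure logics [9].
- Section VII simulates a machine with nonces in the manner of [5]. There encryption is a primitive, whereas we must *program* a form of sealing [14]. Our method is inspired by Kripke's encoding of relations by monadic predicates [11] and by isolated provers [2].
- Section VIII uses one-time authentication in the style of [18].

## II. Background and Motivational Observations

### A. Samples as names

Two continuous samples are almost surely different. If equality is the only operation on them, a sample therefore behaves as a fresh name, and a Boolean program has a deterministic result. Probabilities other than 0 and 1 appear when we add a coin, or a test such as x < y.

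### B. Where an unbounded computation comes from

A terminating program cannot run a machine for an unbounded number of steps, but it can offer the context a function that performs *one* step. If the machine halts, some finite context applies this function often enough to see it.

The difficulty is to prevent the context from jumping straight to a final configuration. The program has no memory of earlier calls. Each reachable configuration must therefore come with evidence that the context cannot forge, and each of our constructions obtains such evidence from sampling.

## III. Technical Preliminaries

A *machine* has states 0, …, f, with f ≠ 0, and two counters. Its transitions have the form (q, op, q′), where op is inc_i, dec_i or zero_i, for i ∈ {1,2}. The operation dec_i requires counter i to be positive, and zero_i requires it to be zero. No transition leaves f. Every other state has either one inc_i transition, or one dec_i and one zero_i transition for the same i.

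A *configuration* is a triple (q, n₁, n₂). It is *reachable* if the run from (0,0,0) visits it. The machine *halts* if a configuration with state f is reachable.

**Theorem 2 (Minsky [13]).** *The set of machines that halt is Σ⁰₁-complete.*

We fix a machine for the rest of the paper. The programs built from it below are computable from its description.

## IV. Call-by-Value Calculi with Sampling

### A. Syntax

*1) The language.* Terms and values are given by

> M, N ::= x | λx.M | MN | true | false | if M then N else N′ | r | sample | M = N | M ⊕ N | φ(M₁,…,Mₙ)
>
> U, V ::= x | λx.M | true | false | r

Here r ranges over the reals, and φ over a countable set of Borel primitives. A primitive is either a *test* ℝⁿ → {true, false} or an *operation* ℝⁿ → ℝ.

- Λ⁼ has no ⊕ and no primitives.
- Λ^⊕ has ⊕ and an arbitrary set of tests.
- Λ^ℝ has ⊕ and an arbitrary set of tests and operations that includes +, −, ×.

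We write let x = M in N for (λx.N)M. The connectives ¬, ∧, ∨ are defined by conditionals, and are evaluated lazily from left to right.

*2) Types.* Simple types are built from B (Booleans) and R (reals), with the usual rules. In particular sample has type R, and = compares terms of type R. Ground types have order 0, and A → A′ has order max(ord A + 1, ord A′).

*3) Reductions.* We evaluate closed terms, typed or not, by the left strategy. Left contexts are

> E ::= □ | EM | VE | if E then N else N′ | E = M | V = E | φ(V,…,V,E,M,…,M).

Inside a left context, (λx.M)V reduces to M[V/x], and conditionals, equalities and primitives reduce as expected. The term M ⊕ N reduces to either side with probability ½. The term sample reduces to a real *drawn* uniformly from [0,1]. An ill-formed redex is stuck; an example is an equality between values that are not both reals.

As in [4], this defines a Markov chain. We write Pr[P ⇓ b] for the probability that a run of P ends in the Boolean b.

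### B. Equivalence

**Definition 3.** A closed context C *separates* the closed terms M and N if Pr[C[M] ⇓ b] ≠ Pr[C[N] ⇓ b] for some b. Terms of the same type are *contextually equivalent* if no simply typed context separates them. They are *indistinguishable* if no context, typed or not, separates them.

Both notions are relative to the calculus. Untyped contexts can define recursion.

### C. Generic runs and the ν-calculus

A run is *generic* if each drawn real differs from all reals occurring in earlier terms of the run. In all three calculi, runs are almost surely generic. Since Λ⁼ can only compare reals for equality, induction on runs gives the following.

**Fact 4.** *In Λ⁼, two generic runs of the same term differ only by a renaming of the drawn reals. A permutation of [0,1] maps generic runs to generic runs.*

So in Λ⁼ we simply write P ⇓ b if some generic run of P ends in b, or equivalently if all do. The simply typed part of Λ⁼ is the ν-calculus [15]: R is the type of names, νn.M is let n = sample in M, and generic runs are its evaluations.

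## V. Sampling and Equality

In this section we work in Λ⁼.

### A. Two reasoning principles

Let P be a term with at most one free variable z, for which we shall substitute closed abstractions. One of four cases holds:

- P is a value;
- P is stuck whichever abstraction is substituted;
- P makes a step that does not depend on the abstraction;
- P = E[zU].

**Lemma 5 (Extensionality).** *Let M, N be closed abstractions containing no reals. Suppose that E[MV] ⇓ b ⟺ E[NV] ⇓ b for all closed E, V and all b. Then M and N are indistinguishable.*

*Proof.* We show that P[M/z] ⇓ b implies P[N/z] ⇓ b, by induction on the length of the run. The converse is symmetric.

Only the case P = E[zU] needs an argument. Let M = λy.D and P′ = E[D[U/y]]. Then P[M/z] reduces to P′[M/z], so P′[N/z] ⇓ b by induction. Put E′ = E[N/z] and U′ = U[N/z]. Since P′[N/z] is the reduct of E′[MU′], we have E′[MU′] ⇓ b. By hypothesis E′[NU′] ⇓ b, and this term is P[N/z]. ∎

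Write M ↓ m if generic runs of M end in a real m *that occurs in M*, as opposed to one drawn during the run.

**Lemma 6 (Privacy).** *Let W, W′ be closed abstractions and H a finite set of reals. Suppose that:*

1. *neither WU nor W′U converges when U is a closed value other than a real;*
2. *for each real r ∉ H, either neither Wr nor W′r converges, or Wr ↓ m and W′r ↓ m for some m ∉ H.*

*If P contains no real from H, then P[W/z] ⇓ b ⟺ P[W′/z] ⇓ b.*

*Proof.* By Fact 4 we may choose all draws outside H and outside the reals of W and W′. We use induction on the length of the converging run. A step that does not depend on z leads to a term with no real from H. If P = E[zU], then U is a real r by (1), and r ∉ H. By (2), both sides reduce to the corresponding instances of E[m], which again has no real from H. ∎

### B. Reading a configuration from a real

A word u over the variables a, a′, b denotes a composition, so that ab x stands for a(b x). A *formula* is a Boolean combination of atoms u x = v x.

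Suppose that closed values have been substituted for a, a′, b. An atom u x = v x *holds at r* if u r ↓ m and v r ↓ m for some m. This extends to formulas in the classical way.

A real drawn while evaluating one side of an atom cannot equal the result of the other side. So an atom evaluates to true at r exactly when it holds at r. Consequently, *whenever a formula evaluates to a Boolean, that Boolean is its truth value.*

We regard b as a predecessor function, and its fixed points as zero. Define

> Z(u) := (bu x = u x),
>
> Is_q(u) := ¬Z(u) ∧ ¬Z(bu) ∧ … ∧ ¬Z(b^{q−1}u) ∧ Z(b^q u).

Let |u|_r be the least j such that Z(b^j u) holds at r, or ∞ if there is none. Then Is_q(u) holds at r exactly when |u|_r = q. Moreover:

- **(H1)** if v r ↓ m, then |uv|_r = |u|_m;
- **(H2)** if u x = v x holds at r, then |u|_r = |v|_r;
- **(H3)** if Z(u) fails at r, then |u|_r = |bu|_r + 1.

For (H1), note that wv r ↓ m′ ⟺ w m ↓ m′ for every word w. Property (H2) follows from (H1), and (H3) is immediate.

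For i = 0, 1, 2, let ρ_i = ba^{i+1} and ρ′_i = ρ_i a⁴. Put

> conf(r) := (|ρ₀|_r, |ρ₁|_r, |ρ₂|_r).

Let Init be Z(ρ′₀) ∧ Z(ρ′₁) ∧ Z(ρ′₂). Let Step be the disjunction, over all transitions (q, op, q′), of

> Is_q(ρ₀) ∧ Is_{q′}(ρ′₀) ∧ (ρ′_{3−i} x = ρ_{3−i} x) ∧ ψ,

where i is the counter on which op acts and ψ is as follows.

| op | ψ |
|---|---|
| inc_i | ¬Z(ρ′_i) ∧ (bρ′_i x = ρ_i x) |
| dec_i | ¬Z(ρ_i) ∧ (ρ′_i x = bρ_i x) |
| zero_i | Z(ρ_i) ∧ Z(ρ′_i) |

**Lemma 7.** *Let a⁴ r ↓ m. If Init holds at r, then conf(m) is reachable. The same is true if Step holds at r and conf(r) is reachable.*

*Proof.* By (H1), conf(m) = (|ρ′₀|_r, |ρ′₁|_r, |ρ′₂|_r). Under Init this is (0,0,0). Under a disjunct of Step, (H2) and (H3) show that the corresponding transition leads from conf(r) to conf(m). ∎

### C. The two programs

For c ∈ {true, false}, define

> Own := ¬(a x = ab x) ∧ (a′x = a′b x),
>
> Γ_c := (x = x) ∧ (a⁴x = a⁴x) ∧ ( Init ∨ ( Own ∧ ( Step ∨ (Is_f(ρ₀) ∧ c) ) ) ),
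>
> W_c := λx. if Γ_c then a⁴x else x,
>
> M_c := λG. let a = G true in let a′ = G true in let b = G false in W_c.

The terms M_true and M_false have the second-order type (B → R → R) → R → R. They contain no occurrence of sample, and they differ in one Boolean constant.

The key point is that G true is evaluated *twice*. The two results can be told apart only through a real drawn by one of the two evaluations. Thus Own certifies that its argument is such a real, which the context cannot have known beforehand.

**Lemma 8 (Main Lemma).** *If the machine does not halt, then M_true and M_false are indistinguishable.*

*Proof.* By Lemma 5 it suffices to compare E[M_true G] and E[M_false G], for a closed E and a closed value G. If G true or G false fails to converge, so do both terms. Otherwise, using the same draws, they reduce to E[W_true] and E[W_false], with the same closed values for a, a′, b.

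Let S and S′ be the sets of reals drawn by the first and second evaluations of G true. They are disjoint. No real of S ∪ S′ occurs in E or b, and no real of S′ occurs in a.

By Fact 4, the permutation that exchanges corresponding draws in S and S′ maps a to a′. It fixes b and every real outside S ∪ S′. So for r ∉ S ∪ S′ the two atoms of Own have the same truth value at r. Therefore

> (∗) if Own holds at r, then r ∈ S ∪ S′.

We apply Lemma 6 to P = E[z] and

> H := S′ ∪ { r ∈ S : conf(r) is not a reachable configuration }.

Condition (1) holds because of the conjunct x = x.

For (2), let r ∉ H. If Own holds at r, then r ∈ S by (∗), so conf(r) is reachable and Is_f(ρ₀) fails at r. Hence the evaluation of Γ_c at r never reaches the constant c, and W_true r and W_false r behave identically.

Suppose that they converge. If the guard is false, the result is r ∉ H. If the guard is true, then a⁴r ↓ m for some m, and the result is m. Either Init holds at r, or both Own and Step do. In both cases conf(m) is reachable, by Lemma 7. Finally m is r or occurs in a, so m ∉ S′. Thus m ∉ H. ∎

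**Theorem 9.** *In Λ⁼, the terms M_true and M_false are indistinguishable if the machine does not halt. They are separated by a simply typed context if it halts.*

*Proof.* The first claim is Lemma 8. For the second, let γ₀, …, γ_ℓ be the halting run, and put γ_{ℓ+1} = γ_ℓ. Write γ_t = (γ_t⁰, γ_t¹, γ_t²), and let L bound all these entries.

The context first draws reals n₀, …, n_L. It also draws p_e for each e with −3 ≤ e ≤ 4ℓ+7 that is not divisible by 4. It then defines G by cascades of conditionals.

- G false returns the function b with b(n_{j+1}) = n_j and b(p_{4t+i+1}) = n_{γ_t^i}, for j < L, 0 ≤ t ≤ ℓ+1 and 0 ≤ i ≤ 2. It sends every other real to n₀.
- G true draws p_{4t} for 0 ≤ t ≤ ℓ+1. It returns the function a with a(p_e) = p_{e+1} for −3 ≤ e < 4ℓ+7, which sends every other real to p_{−3}.

Let w be the value of M_c G, and let p_{4t} denote the reals drawn for a, rather than for a′.

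We have a⁴n₀ ↓ p₀, and Init holds at n₀. So w n₀ ↓ p₀.

For t ≤ ℓ, Own holds at p_{4t}. Indeed b sends p_{4t} to n₀. The function a sends these two reals to p_{4t+1} and p_{−3}, whereas a′ sends both to p_{−3}. For t < ℓ, Step also holds at p_{4t}, so w p_{4t} ↓ p_{4t+4}.

At p_{4ℓ}, Init fails since f ≠ 0, Step fails since no transition leaves f, and Is_f(ρ₀) holds. So the guard evaluates to c. The program

> let w = M_c G in let y = w^{ℓ+1} n₀ in (w y = y)

therefore returns ¬c. ∎

**Corollary 10.** *Observational equivalence in the ν-calculus is Π⁰₁-complete, already at the type (B → R → R) → R → R and for terms that generate no names.*

*Proof.* Hardness follows from Theorems 2 and 9. For membership, evaluation in the ν-calculus is effective and terminates [15], so one can search for a separating context. ∎

Equivalence is decidable at all types of order at most 1 [15], so the order in Corollary 10 is optimal.

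## VI. Summing-up and Overview

The proof above rests on the symmetry between two evaluations of G true. A coin destroys that symmetry, and (∗) with it. In Λ^⊕ and Λ^ℝ the secrets must be drawn by the program itself.

Both of the remaining constructions build a *tester* T. It gives its argument K a certificate for the initial configuration and a function that advances certificates. It then accepts if K returns a certificate for a final configuration. We set up two tools common to both.

### A. From testers to equivalence

For a closed abstraction T, let T^c := λK. if TK then c else false. If Pr[TK ⇓ true] = 1, then the context □K separates T^true from T^false. In the other direction we have the following.

**Lemma 11.** *If Pr[TK ⇓ true] = 0 for every closed value K, then T^true and T^false are indistinguishable.*

*Proof.* Run C[T^true] and C[T^false] with the same random choices. The runs agree, up to the copies of the constant c, until a copy of the displayed conditional takes its first branch. Each time such a conditional starts to be evaluated, its condition is TK for a closed value K. Given the run so far, this returns true with probability 0. A run has countably many steps, so almost surely the first branch is never taken. ∎

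### B. Shielded terms

A *box* is a fixed piece of the tester's code, not itself a value, with designated parameters. *Shielded terms* are built by the grammar of terms, extended with box⟨U₁,…,Uₙ⟩, where the U_i are shielded values. A shielded term stands for the term obtained by expanding its boxes. Shielded terms are closed under substitution of shielded values.

A real is *exposed* in a shielded term if it occurs outside the code of the boxes. The arguments U_i are not part of that code.

The *scope* of a closed shielded term is its evaluation seen from the top level. It consists of ordinary steps and of *calls*, in which a box in evaluation position is evaluated to a value. What happens during a call is not part of the scope, even when it runs code taken from the arguments. As there is no state, a call affects the rest of the scope only through its result.

## VII. Sampling and Probabilistic Choice

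In this section we work in Λ^⊕. The tester itself is a term of Λ⁼.

### A. Certificates

The tester begins by drawing:

- the *keys* s, t₀, t₁, t₂, t₃;
- the *labels* succ and q̄, one for each state q;
- the *numerals* zero and one.

For a *record* v = (v₀, v₁, v₂, v₃), the box lock_v⟨t, x, y⟩ is a cascade of equality tests that returns

- v_j, if t = s and x = t_j for some j ≤ 3;
- s, if t = t_j, x = v₀ and y = v_j for some j ≤ 3;
- t, otherwise.

In the first two cases we say that the lock *fires*. Define

> seal(v₁, v₂, v₃) := let v₀ = sample in λt.λx.λy. lock_v⟨t, x, y⟩.

The result is a *certificate*, of type Cert = R → R → R → R, and v₀ is its *serial*.

To *open* a value c, the tester proceeds in three stages.

1. It computes x_j := c s t_j s, for j = 0, …, 3.
2. It checks that no x_j is a key.
3. It checks that c t_j x₀ x_j = s, for j = 0, …, 3.

If all checks succeed, c *opens to* (x₁, x₂, x₃). In stage 1 a dishonest c learns s, but each call in stage 3 starts again from the value c, which does not contain that knowledge.

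### B. The tester

The box step⟨c, d⟩ opens c and d. It then looks for the first matching row in the table below, which has one row for numerals and one for each transition. The rows for counter 2 are symmetric.

| | c opens to | d opens to | result |
|---|---|---|---|
| new numeral | (succ, x, x′) | any triple | let y = sample in seal(succ, y, x) |
| (q, inc₁, q′) | (q̄, x, x′) | (succ, y, x) | seal(q̄′, y, x′) |
| (q, dec₁, q′) | (q̄, x, x′) | (succ, x, y) | seal(q̄′, y, x′) |
| (q, zero₁, q′) | (q̄, zero, x′) | any triple | seal(q̄′, zero, x′) |

If an opening fails or no row matches, the result is λt.λx.λy.t.

The tester T is λK followed by the draws above and then by

> let c₀ = seal(0̄, zero, zero) in let d₁ = seal(succ, one, zero) in
>
> let c = K (λc.λd. step⟨c,d⟩) c₀ d₁ in "c opens to a triple whose first entry is f̄".

Its type is ((Cert → Cert → Cert) → Cert → Cert → Cert) → B, of order 4.

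### C. Certificates cannot be forged

Fix a closed value K and a generic run of TK. No primitive of Λ^⊕ produces a real, so a new real can only come from a draw.

**Lemma 12.** *Let Q be a closed shielded term evaluated in the course of this run, and let X be its set of exposed reals. If s ∉ X and Q returns s, then Q contains some lock_v with {t_j, v₀, v_j} ⊆ X for some j.*

*Proof.* Follow the scope of Q until a lock called in it first fires. A lock that does not fire returns its first argument. A call of step returns either λt.λx.λy.t or a certificate, and neither exposes any real. Up to the first firing, therefore, every exposed real lies in X or was drawn by an ordinary step of the scope.

In particular s is not exposed. Since Q returns s, some lock_v does fire. At the first firing its first argument is not s, so t_j, v₀ and v_j are exposed for some j.

This lock cannot have been created by a call of step in the scope. Its serial would then have been drawn inside that call, and by genericity it would not be exposed. So the lock occurs in Q. The reals t_j, v₀, v_j are then older than all draws in the scope, and hence lie in X. ∎

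The *main scope* is the scope of K (λc.λd. step⟨c,d⟩) c₀ d₁. A record is *issued* if it belongs to c₀ or d₁, or to the result of a call of step in the main scope. Records created at deeper levels do not count.

We extend the numerals by each real y drawn in the first row of the table during a call of step in the main scope. We put ‖zero‖ = 0, ‖one‖ = 1 and ‖y‖ = ‖x‖ + 1, where x is as in that row. A triple is *true* if it has one of two forms:

- (succ, x, x′), for numerals with ‖x‖ = ‖x′‖ + 1;
- (q̄, x, x′), for numerals such that (q, ‖x‖, ‖x′‖) is reachable.

**Lemma 13.** *At every stage of the main scope:*

1. *every lock in the current term belongs to an issued record;*
2. *no key, label, numeral or serial of an issued record is exposed;*
3. *for every issued record v, the triple (v₁, v₂, v₃) is true.*

*Moreover, a closed value in the current term can only open to a true triple.*

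*Proof.* By genericity, keys, labels, numerals and serials form four disjoint sets, and distinct issued records have distinct serials.

We first derive the last claim from (1)–(3). Suppose that the opening of c succeeds, with reals x₀, …, x₃. Fix j and apply Lemma 12 to Q = c t_j x₀ x_j. Here X consists of t_j, x₀, x_j and the reals exposed in c. By (2) and stage 2 of the opening, t_j is the only key in X. We obtain an issued record v with {t_j, v₀, v_j} ⊆ X. By (2) and (3), neither v₀ nor v_j is exposed in c, so

> {v₀, v_j} ⊆ {x₀, x_j}.

For j = 0 this shows that x₀ is the serial of an issued record. For j ≥ 1, the real v_j is a label or a numeral, so v_j ≠ x₀. Hence v_j = x_j, and as v₀ ≠ v_j we get v₀ = x₀. Thus the record v is the same for all j, and (x₁, x₂, x₃) = (v₁, v₂, v₃) is true.

We now prove (1)–(3) by induction along the scope. They hold initially, and ordinary steps preserve them. A lock cannot fire, since no key is exposed, so it returns an exposed real. A call of step exposes nothing. If it issues a record, its premises are true by the claim just proved, and every row of the table leads from true triples to a true triple. ∎

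**Theorem 14.** *In Λ^⊕, the terms T^true and T^false are indistinguishable if the machine does not halt. They are separated by a simply typed context if it halts.*

*Proof.* If the machine does not halt, no true triple begins with f̄. By Lemma 13, no generic run of TK returns true, and Lemma 11 applies.

Suppose that the machine halts in ℓ steps, with all counters below L. A genuine certificate opens to its own triple. Let K take arguments g, c₀, d₁ and first compute d_{n+1} = g d_n d_n for 1 ≤ n < L. Then d_n carries (succ, y_n, y_{n−1}), where y₀ = zero and y₁ = one.

Next K computes c_{e+1} = g c_e d for 0 ≤ e < ℓ. If the corresponding transition acts on a counter of value n, it takes d = d_{n+1} for an increment, d = d_n for a decrement, and d = d₁ for a zero test. Finally K returns c_ℓ.

This K is a pure simply typed λ-term, and TK returns true almost surely. ∎

## VIII. Sampling and Arithmetic

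With operations on reals, Lemma 12 fails: in stage 1 of an opening, a dishonest certificate could return s + 1. In Λ^ℝ we let the tester use arithmetic as well. Configurations become public, and only their authentication is secret.

### A. The tester

The tester draws k₀, …, k₄ and s. For a *message* m ∈ ℝ⁴, let

> h(m) := k₀ + k₁m₁ + k₂m₂ + k₃m₃ + k₄m₄.

Let δ : ℝ³ → ℝ³ agree with the successor function of the machine on non-final configurations, and fix the final ones. Such a δ can be programmed with =, +, − and integer constants. Define

> lock⟨m, y⟩ := if y = h(m) then s else 0,
>
> seal(m₁, m₂, m₃) := let m₄ = sample in λj.λy. (m_j if j ∈ {1,2,3,4}, and lock⟨m, y⟩ otherwise),
>
> test⟨m, p⟩ := (p h(m) = s),
>
> next⟨m, p⟩ := if test⟨m, p⟩ then seal(δ(m₁, m₂, m₃)) else λj.λy.0.

The boxes are lock, test and next. We call m₄ the *serial*, and we say that a lock *fires* when y = h(m). Let "read m from c" abbreviate the four bindings m_j = c j 0. Define

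> g := λc. read m from c in next⟨m, λy. c 0 y⟩.

The tester T is λK followed by the draws above and then by

> let c₀ = seal(0,0,0) in let c = K g c₀ in read m from c in (m₁ = f) ∧ test⟨m, λy. c 0 y⟩.

With Cert = R → R → R, its type is ((Cert → Cert) → Cert → Cert) → B, of order 4.

### B. Certificates cannot be forged

Fix a closed value K. The *main scope* is the scope of the body just displayed. A message is *issued* if it belongs to c₀, or to a certificate returned by a call of next in the main scope.

The e-th call of next or test in the main scope, for e ≥ 1, performs one test. This test evaluates p applied to the real h(m). We call the scope of that application the *e-th inner scope*.

**Lemma 15.** *Almost surely, whenever the test in a call from the main scope succeeds, its message has already been issued.*

*Proof.* We generate the run from k₀, …, k₄, s and from further independent tapes of uniform reals. The main scope uses a tape ω₀ for its draws, for its coins, and for the serials returned by its calls of next. The e-th inner scope uses a tape ω_e in the same way. All deeper random choices use one more tape. Each choice reads an entry not read before, so the run has the correct distribution.

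Given a shielded term, a tape and a finite Boolean sequence β, define an *ideal run* of the scope as follows. Every lock applied to reals returns 0. Each test, whether called directly or within next, is not evaluated, and takes the next element of β as its outcome. The ideal run stops if it needs more outcomes than β provides.

An ideal run never consults the secrets in the code of the boxes. Every finite part of an actual scope, up to the first firing of a lock called in that scope, agrees with the ideal run for a suitable β.

For fixed β, the ideal main scope is a Borel function of ω₀. If it makes an e-th call, the arguments m and p of that call are functions of ω₀. For fixed β′, the ideal e-th inner scope is then a Borel function of ω₀, ω_e and the single real h(m).

We claim that each of the following events has probability 0. We may fix β, β′, e and the position in the run, as there are countably many choices.

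**(a)** *The ideal main scope calls lock⟨m′, y⟩ with y = h(m′).* Here m′ and y depend only on ω₀, and k₀ is independent of ω₀ and of k₁, …, k₄.

**(b)** *The ideal inner scope calls lock⟨m′, y⟩ with m′ ≠ m and y = h(m′).* Fix the tapes, and hence m. The change of variables from (k₀, …, k₄) to (η, k₁, …, k₄), with η = h(m), preserves Lebesgue measure. For fixed η, both m′ and y are fixed, and the event becomes

> k₁(m′₁ − m₁) + … + k₄(m′₄ − m₄) = y − η.

This is a hyperplane in ℝ⁴. By Fubini's theorem the event is null.

**(c)** *The ideal inner scope returns s.* Its result is independent of s.

**(d)** *The serial m₄ is an entry of ω_e.* It depends only on ω₀.

Assume that none of these events occurs. By (a), no lock called in the main scope fires, so every finite part of that scope is ideal.

Suppose that the e-th test succeeds, so that the inner scope returns s. By (c), some lock called in that scope fires. By (b), the first one to fire has message m. By (d), this lock was not created in the inner scope. It therefore comes from p, and all locks in the main scope have issued messages. ∎

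**Theorem 16.** *In Λ^ℝ, the terms T^true and T^false are indistinguishable if the machine does not halt. They are separated by a simply typed context if it halts.*

*Proof.* By Lemma 15 and induction, almost surely every issued message begins with a reachable configuration. If the machine does not halt, the final check therefore succeeds with probability 0, and Lemma 11 applies.

If it halts in ℓ steps, take the Church numeral K = λg.λc. g^ℓ c. Genuine certificates pass every test, so TK returns true. ∎

## IX. Conclusion and Discussion

### A. Summary

Continuous sampling and higher-order functions make program equivalence undecidable, with no help from recursion. This holds with equality alone, with fair choice, and with arithmetic.

**Corollary 17.** *In each of Λ⁼, Λ^⊕ and Λ^ℝ there is a fixed type at which contextual equivalence of closed simply typed terms is Π⁰₁-hard, even for terms whose only real constants are integers. In particular, no recursively enumerable equational theory is both sound and complete for it.*

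*Proof.* Combine Theorem 2 with Theorems 9, 14 and 16. A Π⁰₁-hard set is not recursively enumerable. ∎

The corollary applies to the conversion relation of any effective rewriting system, confluent or not. It also shows that equality of denotations in a fully abstract model of these calculi is never semi-decidable.

### B. Discussion

*On state.* Our proofs use the fact that a function cannot remember its arguments from one call to the next. This is consistent with the decidability result of [8], where contexts have references.

*On the order.* For the ν-calculus, the boundary lies exactly between orders one and two. For Λ^⊕ and Λ^ℝ we have proved undecidability at order four, and we leave open whether it already holds at a lower order.

## References

[1] S. Abramsky, D. Ghica, A. Murawski, C.-H. L. Ong, I. Stark. Nominal games and full abstraction for the nu-calculus. *LICS*, 2004.

[2] M. Ben-Or, S. Goldwasser, J. Kilian, A. Wigderson. Multi-prover interactive proofs: how to remove intractability assumptions. *STOC*, 1988.

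[3] N. Benton, V. Koutavas. A mechanized bisimulation for the nu-calculus. Microsoft Research technical report, 2008.

[4] J. Borgström, U. Dal Lago, A. D. Gordon, M. Szymczak. A lambda-calculus foundation for universal probabilistic programming. *ICFP*, 2016.

[5] N. Durgin, P. Lincoln, J. Mitchell, A. Scedrov. Multiset rewriting and the complexity of bounded security protocols. *Journal of Computer Security* 12(2), 2004.

[6] C. Faggian, S. Ronchi della Rocca. Lambda calculus and probabilistic computation. *LICS*, 2019. arXiv:1901.02853.

[7] N. Goodman, V. Mansinghka, D. Roy, K. Bonawitz, J. Tenenbaum. Church: a language for generative models. *UAI*, 2008.

[8] D. Hirschkoff, G. Jaber, E. Prebet. Deciding contextual equivalence of ν-calculus with effectful contexts. *FoSSaCS*, 2023.

[9] N. Immerman, A. Rabinovich, T. Reps, M. Sagiv, G. Yorsh. The boundary between decidability and undecidability for transitive-closure logics. *CSL*, 2004.

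[10] N. Kobayashi, U. Dal Lago, C. Grellois. On the termination problem for probabilistic higher-order recursive programs. *LICS*, 2019. arXiv:1811.02133.

[11] S. Kripke. The undecidability of monadic modal quantification theory. *Zeitschrift für mathematische Logik und Grundlagen der Mathematik* 8, 1962.

[12] R. Loader. Finitary PCF is not decidable. *Theoretical Computer Science* 266, 2001.

[13] M. Minsky. *Computation: Finite and Infinite Machines.* Prentice-Hall, 1967.

[14] J. H. Morris. Protection in programming languages. *Communications of the ACM* 16(1), 1973.

[15] A. Pitts, I. Stark. Observable properties of higher order functions that dynamically create local names, or: What's new? *MFCS*, 1993.

[16] M. Sabok, S. Staton, D. Stein, M. Wolman. Probabilistic programming semantics for name generation. *POPL*, 2021.

[17] I. Stark. *Names and Higher-Order Functions.* PhD thesis, University of Cambridge, 1994.

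[18] M. Wegman, J. L. Carter. New hash functions and their use in authentication and set equality. *Journal of Computer and System Sciences* 22(3), 1981.

[19] M. Xiao, Y. Sun. Tree equivalence of higher-order recursion schemes is undecidable. arXiv:2610.39678, 2026.
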